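\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[MDLA with exclusion]{Multi-particle DLA with exclusion:\\ almost sure linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Sidoravicius and Stauffer on Multi-Particle Diffusion-Limited Aggregation (MDLA) driven by the exclusion process on $\Z^d$, $d\ge2$: at high density, the aggregate almost surely encloses a linearly growing ball. The rescaled enclosed region approaches the limit shape of Richardson's model as the density tends to one. We also show that the aggregate almost surely has linearly growing arms at every density above $\frac{3d-1}{4d-2}$, which is $\frac56$ in the plane. The starting point is a substitute, valid under exclusion, for Kurtz's conditional Poisson theorem.
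\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Multi-Particle DLA goes back to \cite{RM,Voss}. In the version studied by Sidoravicius and Stauffer \cite{SS}, particles of density $\mu$ perform the simple exclusion process on $\Z^d$, and a particle that tries to jump onto the aggregate freezes and becomes part of it. Their main theorem \cite[Theorem 1.1]{SS} says that for $d\ge2$ and $\mu$ close to one, \emph{with positive probability} the aggregate encloses a linearly growing ball. Right after that theorem they conjecture that this holds for all large times with probability one, and they explain the obstacle. An unlucky start surrounds the aggregate by a large depleted region. There it grows as in a system of low density, which is not understood. The model has no known monotonicity, and the aggregate keeps consuming the particles that would refill the region.

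We prove this conjecture, and we obtain an explicit range of densities with almost sure linear growth. The approach comes from the work of Cai, Procaccia and Zhang on the Pool model \cite{CPZ}. Their key tool is a theorem attributed to Kurtz in \cite{KS}: given the growth, the free particles form a Poisson field, with intensity proportional to the probability that a backward walk avoids the aggregate. They use it to show that a depleted region refills, so that a trial with a fixed chance of success can be repeated until it succeeds. Two things must change in our setting. First, under exclusion the conditional field is not Poisson. We replace Kurtz's theorem by an exact statement about untested sites and a one-sided Poisson bound with the same intensity. Second, in the Pool model one may postpone the growth while the region refills, and here one may not. We show instead that the aggregate accelerates out of the region.

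Several other works are close to ours. For independent walks started from a Poisson field, the one-dimensional model is treated in \cite{KS,Sly,ENS}. Sly \cite{Sly} deduced linear growth of the diameter in all dimensions at intensities above one, and sketched how sideways attachments lower this to $\frac{3d-1}{4d-2}$. Procaccia, Wang and Zhang \cite{PWZ} recently applied his method to a percolative variant. Both arguments use the conditional Poisson law. From \cite{Sly} we take three ideas: using only particles that stay ahead of the front, raising the speed gradually, and the sideways gain, which gives us the same constant. In Section \ref{sec:enc}, a faster growth surrounds a slower one as in \cite{HP}. The insight that vacancies are the slower party, and can be surrounded scale by scale, is from \cite{SS}; see also \cite{FS}. We give a self-contained version, since we need it in the presence of an arbitrarily large old aggregate. It uses the decomposition of sparse sets from \cite{Gacs,DRS}.

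\subsection{Preliminaries}
Throughout, $d\ge2$ and $\mu\in(0,1)$. We write $x=(x_1,x')$ and $|x|=\max_i|x_i|$. The \emph{lateral neighbours} of $x$ are $x\pm e_i$, $2\le i\le d$.

Every edge of $\Z^d$ carries an independent Poisson clock of rate one. The initial aggregate is $A_0=\{0\}$, and every other site holds a particle with probability $\mu$, independently. When the edge $\{x,y\}$ rings:
\begin{itemize}
\item if neither endpoint is in the aggregate, the contents of $x$ and $y$ are exchanged;
\item if $x$ is in the aggregate and $y$ is not, then $y$ is added provided that it holds a particle.
\end{itemize}
This is the model of \cite{SS}. Let $A_t$ be the aggregate at time $t$, and let $\bar A_t$ be the complement of the infinite component of $\Z^d\setminus A_t$.

A vacancy becomes a \emph{hole} the first time that it sits at the endpoint $y$ of a ring of the second kind. It remains a hole as it moves. Let $H_t$ be the set of positions of the holes, and let $D_t=A_t\cup H_t$. A ring of the second kind with $y\notin D_{t-}$ is a \emph{test} of $y$. Either $y$ is added, or the test \emph{fails} and a hole is \emph{born} at $y$.

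We also put a \emph{label} on every site, and exchange the labels at the ends of an edge whenever it rings, regardless of the aggregate. Each label moves as a random walk $W$ that jumps to each neighbour at rate one. A label is \emph{fresh} at time $t$ if it is outside $D_t$.

A \emph{ring path} during a time interval is a nearest-neighbour path whose edges ring in order during that interval. Labels move along ring paths, and every site of $D_t$ is the end of a ring path from $D_0$. Let $R_t$ be the set of ends of ring paths from $0$ during $[0,t]$. This is Richardson's model \cite{Rich}, that is, first passage percolation with exponential weights of mean one. By \cite[Theorem 2]{Kesten}, there is a norm $\|\cdot\|$ on $\R^d$, invariant under the lattice symmetries, such that for all $\epsilon\in(0,1)$ and $n\ge1$,
\begin{equation}\label{eq:shape}
\prob\big(B((1-\epsilon)t)\cap\Z^d\subset R_t\subset B((1+\epsilon)t)\big)=1-O(t^{-n}).
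\end{equation}
Here $B(x,r)$ is the closed ball of this norm and $B(r)=B(0,r)$. The notation $\dist$ also refers to this norm.

\subsection{Results}
We begin with the substitute for Kurtz's theorem. Its proof is short, and the second part is a form of Liggett's comparison inequality \cite[Chapter VIII]{Liggett}.

\begin{theorem}\label{thm:kurtz}
Let $t\ge0$.
\begin{enumerate}
\item Given the clocks and $(A_s,H_s)_{s\le t}$, the sites outside $D_t$ are occupied independently with probability $\mu$.
\item Let $(U_s)_{s\le t}$ be a deterministic, decreasing, right-continuous family of subsets of $\Z^d$ with finitely many changes. Let $\xi_t$ be the set of positions at time $t$ of the labels that were in $U_s$ at every time $s\le t$. Then for every $g:\Z^d\to[0,\infty)$,
\[
\E\exp\Big(-\sum_{x\in\xi_t}g(x)\Big)\le\exp\Big(-\sum_x\big(1-e^{-g(x)}\big)u_t(x)\Big),
\]
where $u_t(x)=\prob_x(W_s\in U_{t-s}\text{ for all }s\le t)$.
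\end{enumerate}
\end{theorem}

The right-hand side is the Laplace functional of a Poisson field of intensity $u_t$. Our first application is, to our knowledge, the first linear lower bound for this model that holds almost surely, or at an explicit density.

\begin{theorem}[Linear arms]\label{thm:arms}
If $\mu>\frac{3d-1}{4d-2}$, there is $c=c(d,\mu)>0$ such that almost surely
\[
\liminf_{t\to\infty}\frac1t\max_{x\in A_t}x\cdot e\ge c\qquad\text{for every }e\in\{\pm e_1,\dots,\pm e_d\}.
\]
\end{theorem}

The main result is the following.

\begin{theorem}[Linear growth in all directions]\label{thm:main}
For every $\epsilon\in(0,1)$ there is $\mu_0=\mu_0(d,\epsilon)<1$ such that for all $\mu>\mu_0$, almost surely,
\[
B((1-\epsilon)t)\cap\Z^d\subset\bar A_t\subset B((1+\epsilon)t)\qquad\text{for all sufficiently large }t.
\]
\end{theorem}

In particular, the probability that $\bar A_t\supset B((1-\epsilon)t)\cap\Z^d$ for all $t\ge t_0$ tends to one as $t_0\to\infty$. This is the conjecture of \cite{SS}. Both theorems hold, with the same constants, when the initial aggregate is any finite connected set and any finite set of sites is initially emptied.

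\subsection{Open Problems}
\begin{enumerate}
\item We do not answer the question in \cite{SS} of whether the speed is positive for every $\mu>0$. Its Poisson counterpart is Eldan's conjecture, recorded in \cite{Sly}. Our argument uses only two sites in the top layer of the aggregate, and we do not expect its constant to be sharp.
\item Theorem \ref{thm:main} does not give convergence of the shape at a fixed density.
\begin{conjecture}
For $\mu$ close to one, $\bar A_t/t$ converges almost surely to a deterministic convex set.
\end{conjecture}
\item In the plane, does $\bar A_t$ contain a linearly growing ball for every $\mu>5/6$?
\end{enumerate}

\section{Kurtz's theorem under exclusion}

\begin{proof}[Proof of Theorem \ref{thm:kurtz} (1)]
Condition on the clocks. By the rules of the model:
\begin{equation}\label{eq:fresh}
\text{a fresh label stays fresh until it jumps onto a site of the aggregate.}
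\end{equation}
Until then it carries the initial content of its starting site. The jump is a test of the site that it leaves, and this test reads that content. A label that is not fresh never becomes fresh. Thus each test reads a new Bernoulli variable, which is selected by the clocks and the earlier readings. There are finitely many tests by time $t$, since each one increases the size of $D$ by one and $D_t\subset R_t$. By induction, the readings are i.i.d.\ Bernoulli$(\mu)$, and so are the unread variables given the readings.
\end{proof}

Hence $(A_t,H_t)$ is a Markov chain. From now on we construct it by marking each ring \emph{good} with probability $\mu$, independently, and letting a test succeed exactly when its ring is good. Let $\F_t$ be the filtration of the marked rings. A \emph{state} is a pair $(A,H)$ of disjoint finite sets with $A$ nonempty and connected. The chain may start from any state, and \eqref{eq:fresh} remains true.

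\begin{lemma}\label{lem:product}
Let $Z^1,\dots,Z^n$ be nonnegative supermartingales of locally finite variation. Suppose that at most two of them jump at any time, and that simultaneous jumps have opposite signs. Then their product is a supermartingale.
\end{lemma}
\begin{proof}
Integration by parts gives
\[
d\prod_iZ^i=\sum_i\Big(\prod_{j\ne i}Z^j_-\Big)dZ^i+\sum_{i<j}\Delta Z^i\Delta Z^j\prod_{l\ne i,j}Z^l_-.
\]
The last sum is nonpositive. So the product is a nonnegative local supermartingale, and hence a supermartingale.
\end{proof}

In the setting of Theorem \ref{thm:kurtz} (2), call a label \emph{alive} at time $s$ if it was in $U_r$ at every time $r\le s$.

\begin{lemma}\label{lem:payoff}
Give each label $y$ a payoff $f_y\in[0,1]$ by a common rule of one of the following two kinds.
\begin{itemize}
\item The payoff is a function of the position at time $t$ if the label is then alive, and is zero otherwise.
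\item The set $U_s=U$ is constant. The payoff is a function of the time, directed edge and mark of the jump that kills the label, and is zero if there is no such jump by time $t$.
\end{itemize}
Then for every set $Y$ of labels, $\E\prod_{y\in Y}(1-f_y)\le\exp(-\sum_{y\in Y}\E f_y)$.
\end{lemma}
\begin{proof}
We may take $Y$ finite. Let $Z^y_s=\E[1-f_y\mid\F_s]$. While the label is alive and at $x$, this equals $F(s,x)$, where $F$ solves the backward equation and does not depend on $y$. After the label dies, $Z^y$ is constant. So $Z^y$ has finite variation, and it jumps only when the living label jumps. Two of these martingales jump together only when two living labels are exchanged. Then both stay alive and the two jumps sum to zero. By Lemma \ref{lem:product}, $\E\prod(1-f_y)\le\prod(1-\E f_y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kurtz} (2)]
Apply Lemma \ref{lem:payoff} to all labels, with the payoff $1-e^{-g}$ of the first kind. By time reversal, $\prob(x\in\xi_t)=u_t(x)$.
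\end{proof}

\section{Recovery from a depleted region}\label{sec:recovery}

In this section and the next we assume that $\mu>\frac{3d-1}{4d-2}$. Define $q$, $\beta$ and $\eta\in(0,1/9)$ by
\begin{equation}\label{eq:gain}
q=\frac{d-1}d,\qquad\beta=\frac1{2+q},\qquad1+3\eta=\mu(1+q\beta)=2\mu(1-\beta)=\mu\,\frac{4d-2}{3d-1}.
\end{equation}
For a site $z$ and a real number $\ell\ge2$, set
\[
\phi_{z,\ell}(y)=y_1-z_1-\ell^{-30}|y'-z'|,\qquad\psi_{z,\ell}(y)=y_1-z_1-2\ell^{-30}|y'-z'|.
\]
We call $z$ an \emph{$\ell$-tip} of the state $(A,H)$ if $z\in A$ and $\phi_{z,\ell}\le\ell$ on $A\cup H$. In words, an almost flat cone starting $\ell$ steps ahead of $z$ contains only fresh labels. Every site of $A$ is an $\ell$-tip for all large $\ell$. The next proposition shrinks the gap, whatever the state looks like outside the cone.

\begin{proposition}\label{prop:recovery}
There is $\ell_*=\ell_*(d,\mu)\ge10$ with the following property. Let $\ell\ge\ell_*$ and $t\in[\ell^{21},\ell^{22}]$, and start from a state with an $\ell$-tip $z$. With probability at least $1-\ell^{-2}$, every maximizer of $\psi_{z,\ell}$ on $A_t$ is a $\sqrt\ell$-tip of $(A_t,H_t)$.
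\end{proposition}

The reason is a mass balance. A plane moving at a small speed $v$ sweeps up labels at rate about $v$ per site. We will see that this supply lets the top of the aggregate advance at speed about $(1+3\eta)v$. The aggregate therefore keeps up with a plane that slowly accelerates.

We take $z=0$, drop the subscripts of $\phi$ and $\psi$, and put $\kappa=\ell^{-30}$, $T=2\ell^{22}$ and $\rho=\ell^{23}$. All asymptotics are as $\ell\to\infty$, uniformly in the initial state. An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is $1-O(\ell^{-n})$ for every $n$.

\subsection{Flux through a moving plane}
Let
\[
v(t)=\min\{\ell^{-6}+t\ell^{-20},\,\ell^{-1/4}\},\qquad b(t)=\int_0^tv(s)\,ds,\qquad\theta(t)=(1-2\ell^{-1/4})v(t).
\]

\begin{lemma}\label{lem:barrier}
Let $S$ be the first coordinate of $W$, with $S_0=0$. For large $\ell$ and all $t,h\ge0$,
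\[
\prob\big(h+S_s+b(t)-b(t-s)\le0\text{ for some }s\le t\big)\le e^{-\theta(t)h}+e^{-\ell/8}.
\]
\end{lemma}
\begin{proof}
If $0<\alpha\le1/2$ and $0<\theta\le\alpha(1-\alpha)$, then $2(\cosh\theta-1)\le\theta\alpha$. So $e^{-\theta(S_s+\alpha s)}$ is a supermartingale, and $S_s+\alpha s$ ever drops to $-h$ or below with probability at most $e^{-\theta h}$. For $s\le\ell^{13}$ we have $b(t)-b(t-s)\ge(1-1/\ell)v(t)s$, which gives the first term. For $s>\ell^{13}$ we have $b(t)-b(t-s)\ge\ell^7/2+\ell^{-6}s/2$. Taking $\theta=\ell^{-6}/4$ gives the second term.
\end{proof}

For $m\in\Z$, let $\xi^m_t$ and $u^m_t$ be as in Theorem \ref{thm:kurtz} (2), for the sets $U^m_s=\{x:x_1>m+b(s)\}$. We divide time into \emph{slots} $[t_k,t_{k+1}]$ by
\[
t_0=0,\qquad v_k=v(t_k),\qquad s_k=v_k^{-9/10},\qquad t_{k+1}=t_k+s_k,
\]
and put $r_k=v_k^{-1/2}$. Note that $b(t_{k+1})-b(t_k)=(1+o(1))v_ks_k=o(1)$.

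For sites $x,a$ with $x_1>a_1$, let $w_{k,a}(x)$ be the probability that a walk from $x$ first hits the plane $\{y_1=a_1\}$ at the site $a$ and at a time in $[r_k,s_k-r_k]$. Set $w_{k,a}(x)=0$ if $x_1\le a_1$.

\begin{lemma}\label{lem:flux}
W.o.p., for all $k,a,m$ with $t_k\le T$, $|a|\le\ell^{54}$ and $0\le m+b(t_k)-a_1\le v_k^{-1/5}$,
\begin{equation}\label{eq:flux}
\sum_{x\in\xi^m_{t_k}}w_{k,a}(x)\ge(1-\ell^{-1/100})v_ks_k.
\end{equation}
\end{lemma}
\begin{proof}
There are polynomially many triples, so we fix one and drop the indices. Let $p_\sigma$ be the law of $S_\sigma$, and let $p^+_\sigma(h)=p_\sigma(h-1)-p_\sigma(h+1)$. By the reflection principle, with $h=x_1-a_1\ge1$,
\[
w(x)=\int_r^{s-r}p^+_\sigma(h)\prod_{i\ge2}p_\sigma(x_i-a_i)\,d\sigma.
\]
We have $p_\sigma\le C\sigma^{-1/2}$ and $p^+_\sigma\le C\sigma^{-1}$. Since $d\ge2$, it follows that $w\le\bar w:=Cr^{-1/2}=Cv^{1/4}$. Summation by parts gives, for $\sigma\ge1$,
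\[
\sum_{h\ge1}p^+_\sigma(h)\le C\sigma^{-1/2},\qquad\sum_{h\ge1}hp^+_\sigma(h)=1,\qquad\sum_{h\ge1}h^2p^+_\sigma(h)\le C\sigma^{1/2}.
\]
Let $\theta=\theta(t_k)$. By Lemma \ref{lem:barrier} and the inequality $1-e^{-y}\ge y-y^2/2$ for $y\ge0$,
\[
u(x)\ge\theta(h-v^{-1/5})-\theta^2h^2/2-e^{-\ell/8};
\]
for $h\le v^{-1/5}$ this holds because the right side is negative. Therefore
\begin{align*}
Q:=\sum_xu(x)w(x)&\ge(s-2r)\Big[\theta\big(1-Cv^{-1/5}r^{-1/2}-C\theta s^{1/2}\big)-e^{-\ell/8}\Big]\\
&\ge(1-C\ell^{-1/80})vs.
\end{align*}
Apply Theorem \ref{thm:kurtz} (2) with $g=\zeta w/\bar w$, where $\zeta=\ell^{-1/100}/2$. By Markov's inequality, the sum in \eqref{eq:flux} is below $(1-\zeta)Q$ with probability at most $\exp(-\zeta^2Q/(2\bar w))$. Since $Q/\bar w\ge cv^{-3/20}\ge c\ell^{3/80}$, this is at most $\exp(-c\ell^{1/100})$.
\end{proof}

\subsection{The aggregate keeps up with the plane}
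Let $\mathcal E$ be the event that every ring path during $[0,T]$, from any $x$ to any $y$, satisfies $|x-y|\le\rho+\kappa|y|/4$. Erasing loops from a ring path leaves a ring path. A self-avoiding ring path of $n$ steps ends at a given site with probability at most $(2dT)^n/n!$, which is at most $2^{-n}$ for $n\ge\rho$. Summing over $y$ shows that $\mathcal E$ holds w.o.p.

\begin{lemma}\label{lem:local}
On $\mathcal E$, let $t\le T$, and let $y\in D_t$ satisfy $\psi(y)\ge-1$. Then $|y|\le6\rho/\kappa$. A label that is in $\{x:|x-y|\le1\}$ at some time $s\le T$ has stayed in $\{x:|x-y|\le3\rho\}$ throughout $[0,s]$. In this last set,
\begin{equation}\label{eq:flat}
\psi(x)\ge\psi(y)+x_1-y_1-6\ell^{-7}.
\end{equation}
\end{lemma}
\begin{proof}
Since $y$ is the end of a ring path from $D_0$, we have $\phi(y)\le\ell+2\rho+\kappa|y|/2$. Also $\kappa|y'|=\phi(y)-\psi(y)$ and $-1\le y_1=2\phi(y)-\psi(y)$. Hence $\kappa|y|\le\phi(y)+2\le3\rho+\kappa|y|/2$, which is the first claim. The second claim then follows from the definition of $\mathcal E$, and the third from $6\kappa\rho=6\ell^{-7}$.
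\end{proof}

Call $a\in A_t$ \emph{paired} if one of its lateral neighbours is in $A_t$. Define
\begin{gather*}
\Phi_t=\max_{a\in A_t}\big(\psi(a)+\beta\one_{\{a\text{ is paired}\}}\big),\qquad
M_t=\max\Big\{\ell,\ \sup_{s\le t}\big(\Phi_s-b(s)\big)\Big\},\\
\Delta_t=M_t+b(t)-\Phi_t,\qquad m(y,t)=\lceil M_t+2\kappa|y'|\rceil+1.
\end{gather*}
The process $\Phi$ is nonnegative and nondecreasing, and $\Delta_t\ge0$ measures its lag behind the plane. We have $\psi\le M_t$ on $D_0$, and $\psi\le M_t+b(s)$ on $A_s$ for $s\le t$. On the other hand, if $x\in U^{m(y,t)}_s$ and $|x-y|\le3\rho$, then $\psi(x)>M_t+b(s)$ by \eqref{eq:flat}. So \eqref{eq:fresh} gives:
\begin{equation}\label{eq:isfresh}
\begin{gathered}
\text{a label that is in }U^{m(y,t)}_s\cap\{x:|x-y|\le3\rho\}\text{ at every time }s\le t\\
\text{is fresh at time }t.
\end{gathered}
\end{equation}

For slot $k$, let $a$ be the lexicographically first maximizer in the definition of $\Phi_{t_k}$, and let $m=m(a,t_k)$. Then $\psi(a)\ge-1$ and
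\begin{equation}\label{eq:lag}
0\le m+b(t_k)-a_1\le\Delta_{t_k}+3.
\end{equation}
Call the slot \emph{supplied} if \eqref{eq:flux} holds, with this $m$, at $a$ and at each of its lateral neighbours. This event is in $\F_{t_k}$.

\begin{lemma}\label{lem:gain}
For large $\ell$ there are $\F_{t_{k+1}}$-measurable variables $g_k\in[0,1]$ such that:
\begin{enumerate}
\item on $\mathcal E$, if $t_{k+1}\le T$, then $\Phi_{t_{k+1}}\ge\Phi_{t_k}+g_k$;
\item if slot $k$ is supplied, then $\E[g_k\mid\F_{t_k}]\ge(1+2\eta)(b(t_{k+1})-b(t_k))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=\{x:x_1>a_1\}$, and let $V'$ be the union of $V$ and the lateral neighbours of $a$. Consider the labels that are in $\xi^m_{t_k}\cap V$ at time $t_k$. Let $F_1$, $F_2$, $F_3$ be the events that, during the slot, one of these labels makes
\begin{itemize}
\item[$F_1$:] its first exit from $V$ by a good ring leading to $a$;
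\item[$F_2$:] its first exit from $V'$ by a good ring leading to $a$;
\item[$F_3$:] its first exit from $V$ by a good ring leading to $a$ or to $\tilde a$.
\end{itemize}
The event $F_3$ is used only when $a$ is paired at time $t_k$, and then $\tilde a\in A_{t_k}$ is a chosen lateral neighbour of $a$. Note that $F_1\subset F_2$. Set
\[
g_k=\begin{cases}(1-\beta-6\ell^{-7})\one_{F_1}+\beta\one_{F_2}&\text{if $a$ is not paired at time }t_k,\\(1-\beta-6\ell^{-7})\one_{F_3}&\text{otherwise.}\end{cases}
\]

Suppose that $\mathcal E$ holds and that a label realizes one of these events. By Lemma \ref{lem:local} it stays within $3\rho$ of $a$ until its exit, so by \eqref{eq:isfresh} it is fresh at time $t_k$. If it jumps onto the aggregate before its exit, then the aggregate contains a site that it visited before its exit. Otherwise its exit is a successful test, and the site that it leaves is added. So on $F_1$ or $F_3$, the set $A_{t_{k+1}}$ contains a site of $V$ within $3\rho$ of $a$, and \eqref{eq:flat} gives $\Phi_{t_{k+1}}\ge\psi(a)+1-6\ell^{-7}$. On $F_2$ it contains such a site or a lateral neighbour of $a$, and so $\Phi_{t_{k+1}}\ge\psi(a)+\beta$. This proves (1).

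Now condition on $\F_{t_k}$, and suppose that the slot is supplied. The expected numbers of labels realizing $F_1$ and $F_3$ are at least $(1-o(1))\mu v_ks_k$ and $(2-o(1))\mu v_ks_k$. Consider a label that first leaves $V$ at a lateral neighbour of $a$. With probability $\mu(1-e^{-2dr_k})/(2d)$, its next jump is good, leads to $a$, and occurs within time $r_k$. There are $2d-2$ lateral neighbours, so the expected number of labels realizing $F_2$ is at least $(1+q-o(1))\mu v_ks_k$.

By Lemma \ref{lem:payoff}, an event $F_i$ with expected number $n_i$ has probability at least $1-e^{-n_i}$. Since $v_ks_k=o(1)$, the three lower bounds also hold for the probabilities. By \eqref{eq:gain}, in both cases $\E[g_k\mid\F_{t_k}]\ge(1+3\eta-o(1))v_ks_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recovery}]
On a supplied slot,
\[
\E[e^{-\eta g_k}\mid\F_{t_k}]\le1-(\eta-\eta^2/2)\E[g_k\mid\F_{t_k}]\le e^{-\eta(1+\eta)(b(t_{k+1})-b(t_k))}.
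\]
Hence, for $j<k$, the probability that slots $j,\dots,k-1$ are all supplied and that
\[
\sum_{i=j}^{k-1}g_i\le(1+\eta)(b(t_k)-b(t_j))-\log^2\ell
\]
is at most $e^{-\eta\log^2\ell}$. So w.o.p.\ this happens for no pair with $t_k\le T$. We work on this event, on $\mathcal E$, and on the event of Lemma \ref{lem:flux}.

We show by induction that every slot with $t_k\le\ell^{22}$ is supplied. Suppose that the slots before $k$ are. By Lemma \ref{lem:gain} (1),
\[
\Phi_{t_k}-b(t_k)\ge\Phi_{t_j}-b(t_j)+\eta(b(t_k)-b(t_j))-\log^2\ell\qquad\text{for all }j\le k.
\]
As $\Phi$ is nondecreasing and $b$ increases by less than one in a slot, this gives
\begin{equation}\label{eq:delta}
\Delta_{t_k}\le\log^2\ell+1+(\ell-\eta b(t_k))^+.
\end{equation}
If $t_k\le\ell^{14}$, then $v_k^{-1/5}\ge\ell^{6/5}/2$. If $t_k>\ell^{14}$, then $b(t_k)\ge\ell^8$, so the last term vanishes, and $v_k^{-1/5}\ge\ell^{1/20}$. In both cases $\Delta_{t_k}+3\le v_k^{-1/5}$. By \eqref{eq:lag} and Lemmas \ref{lem:flux} and \ref{lem:local}, slot $k$ is supplied.

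Now fix $t\in[\ell^{21},\ell^{22}]$, say in slot $k$. By \eqref{eq:delta}, $\Delta_t\le\Delta_{t_k}+1\le\log^2\ell+2$. Since $v(t)=\ell^{-1/4}$, Lemma \ref{lem:barrier} with $h=\ell^{1/3}$ shows that the following holds w.o.p. For every $|y|\le6\rho/\kappa$ and $s\le t$, the label that is at $y$ at time $t$ has first coordinate larger than $y_1-\ell^{1/3}-b(t)+b(s)$ at time $s$.

Take $y\in D_t$ with $\psi(y)\ge0$. Its label is not fresh. By Lemma \ref{lem:local} and \eqref{eq:isfresh}, it was outside $U_s^{m(y,t)}$ at some time $s\le t$. Thus $y_1\le m(y,t)+b(t)+\ell^{1/3}$, and
\[
\psi(y)\le\Phi_t+\Delta_t+2+\ell^{1/3}\le\max_{A_t}\psi+\sqrt\ell.
\]
The final bound is trivial when $\psi(y)<0$. If $z^*$ maximizes $\psi$ on $A_t$, then $\phi_{z^*,\sqrt\ell}\le\psi-\psi(z^*)$, because $\ell^{-15}\ge2\kappa$. So $z^*$ is a $\sqrt\ell$-tip.
\end{proof}

\section{Linear arms (Theorem \ref{thm:arms})}

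We first show that a bounded gap can be crossed at a bounded cost.

\begin{lemma}\label{lem:needle}
Let $\ell\ge2$, and let $n\ge1$ be an integer. Suppose that $0$ is an $\ell$-tip of the initial state, and let $a$ maximize $\psi_{0,\ell}$ on $A_0$. Then $a_1\ge0$ and $|a|\le\ell^{31}$. With probability at least $p=p(d,\mu,\ell,n)>0$,
\[
a+ne_1\in A_1\qquad\text{and}\qquad H_1\subset\{y:y_1\le5\ell+2\ell^{-30}|y|\}.
\]
The constant $p$ can be chosen uniformly for $\ell$ in a bounded set.
\end{lemma}
\begin{proof}
Let $\kappa=\ell^{-30}$. From $\psi(a)\ge0$ and $\phi(a)\le\ell$ we get $\kappa|a'|\le\ell$ and $0\le a_1\le2\ell$. Consider the two columns $\{a+je_1\}_{j\ge1}$ and $\{a+e_2+je_1\}_{j\ge1}$. They avoid $A_0$ by the choice of $a$, and they contain no hole with $j>\lceil\ell\rceil$. The transpositions along the edges of a connected graph generate all permutations. So a bounded sequence of rings inside the columns moves all their holes to the first $2\lceil\ell\rceil$ sites of the second column. After that, $n$ good rings add $a+e_1,\dots,a+ne_1$ to the aggregate.

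Take a box $\Lambda=\{|y|\le R\}$ containing all these sites. Require that, during $[0,1]$, the edges meeting $\Lambda$ ring exactly as just described. Independently, require that every ring path outside $\Lambda$ during $[0,1]$, from any $x$ to any $y$, has $|x-y|\le\kappa|y|/4$. By the path count used for $\mathcal E$, the second requirement has probability at least $1/2$ when $R=R(d,\ell,n)$ is large. On both events, the holes moved inside $\Lambda$ have $y_1\le5\ell$, and every other $y\in H_1$ has $\phi(y)\le\ell+\kappa|y|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arms}]
By symmetry we take $e=e_1$. Let
\[
c(\ell)=\inf\E\Big[\min\Big\{1,\ \ell^{-22}\max_{A_{\ell^{22}}}\psi_{z,\ell}\Big\}\Big],
\]
where the infimum is over initial states with an $\ell$-tip $z$. By Lemma \ref{lem:needle} with $n=1$, $c(\ell)$ is bounded away from zero on $[\ell_*,\ell_*^2]$.

Let $\ell\ge\ell_*^2$, and start from a state with an $\ell$-tip $z$. Put $n=\lfloor\ell^{11}-\ell^{10}\rfloor$ and $T_i=\ell^{21}+i\ell^{11}$. For $0\le i<n$, let $z_i$ be the lexicographically first maximizer of $\psi_{z,\ell}$ on $A_{T_i}$, and let $I_i$ be the indicator that it is a $\sqrt\ell$-tip at that time. Set
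\[
Y_i=\min\Big\{1,\ \ell^{-11}\max_{A_{T_{i+1}}}\psi_{z_i,\sqrt\ell}\Big\}\in[0,1].
\]
The triangle inequality gives $\psi_{z,\ell}\ge\psi_{z,\ell}(z_i)+\psi_{z_i,\sqrt\ell}$. Together with the Markov property and Proposition \ref{prop:recovery}, this yields
\begin{equation}\label{eq:blocks}
\max_{A_{\ell^{22}}}\psi_{z,\ell}\ge\ell^{11}\sum_{i<n}Y_i,\qquad\E[Y_i\mid\F_{T_i}]\ge c(\sqrt\ell)I_i,\qquad\E I_i\ge1-\ell^{-2}.
\end{equation}
So $c(\ell)\ge(1-3/\ell)c(\sqrt\ell)$. Iterating, we obtain $c_*:=\inf_{\ell\ge\ell_*}c(\ell)>0$.

Now fix any initial state and any $z\in A_0$. Then \eqref{eq:blocks} applies to every large integer $\ell$. By Markov's inequality, $\prob(\sum I_i<n/2)\le2\ell^{-2}$. By Azuma's inequality, it follows that
\[
\prob\Big(\sum_{i<n}Y_i<c_*n/4\Big)\le2\ell^{-2}+e^{-c_*^2n/32},
\]
which is summable in $\ell$. Thus almost surely $\max\{x_1:x\in A_{\ell^{22}}\}\ge z_1+c_*\ell^{22}/8$ for all large integers $\ell$. Since $A_t$ increases and $(\ell+1)^{22}/\ell^{22}\to1$, the theorem follows.
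\end{proof}

\section{Linear growth in all directions (Theorem \ref{thm:main})}\label{sec:enc}

We show that a tip with a fixed lead over the holes surrounds all of them with probability at least $1/2$. Proposition \ref{prop:recovery} then lets us repeat this trial. The auxiliary notation of Section \ref{sec:recovery} is no longer in use. All distances and lengths are now measured with $\|\cdot\|$.

\begin{lemma}\label{lem:cube}
Let $\gamma=\|(1,\dots,1)\|$. Then $\gamma<1$, and $\|e_1\|\,|x|\le\|x\|\le\gamma|x|$ for all $x$.
\end{lemma}
\begin{proof}
A norm invariant under coordinate reflections is nondecreasing in each $|x_i|$. This gives the two inequalities. Next, wait until a two-step ring path from the origin, with steps in $\{e_1,\dots,e_d\}$, is first completed. Taking the first available ring at each step would take mean time $2/d$. Since $d\ge2$, another path finishes earlier with positive probability, so the mean waiting time is some $t_*<2/d$. Restart from the endpoint, and repeat. The displacements are i.i.d.\ with mean $\frac2d(1,\dots,1)$. The law of large numbers and \eqref{eq:shape} give $2\gamma/d\le t_*$.
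\end{proof}

Whichever of its jumps are blocked, a hole has drift in $[-1,1]^d$. By the lemma, holes are therefore strictly slower than Richardson's model. Fix $\delta\in(0,1/100)$ with $(1+10\delta)\gamma<1$, and let $\nu=e_1/\|e_1\|$.

\begin{proposition}\label{prop:enclose}
There are $N<\infty$ and $\mu_0<1$, depending only on $d$ and $\delta$, with the following property. Let $\mu>\mu_0$, and start from a state with $0\in A_0$ and
\begin{equation}\label{eq:lead}
\dist(u\nu,H_0)\ge(1-\delta)u+N\qquad\text{for all }u\ge0.
\end{equation}
Then, with probability at least $1/2$, $B(r)\cap\Z^d\subset\bar A_{(1+6\delta)r}$ for all large $r$.
\end{proposition}

Choose $J$ so that any two points of the unit sphere are joined on the sphere by a curve of length at most $J$. Put $K=20000e^{2J/\delta}$. We take $L$ large depending on $d$ and $\delta$, set $N=20L$, and finally take $\mu_0$ close to one. Write
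\[
\tau(x)=\inf\{t:x\in A_t\},\qquad\sigma(x)=\inf\{t:x\in H_t\}.
\]
Holes never enter the aggregate, so $\tau(x)<\sigma(x)$ implies $\sigma(x)=\infty$.

\subsection{Bad sites are sparse}
Call a site $x$ \emph{bad} if one of the following occurs.
\begin{enumerate}
\item[(a)] Some site of $B(x,L)$ fails its first test.
\item[(b)] $\tau(x)<\infty$, and some site of $B(x,L)$ is not reached from $x$ by a ring path inside $B(x,2L)$ during $(\tau(x),\tau(x)+(1+\delta)L]$.
\item[(c)] No hole starts or is ever born in $B(x,L)$, and $\sigma(x)\le\min_{B(x,L)}\sigma+(1+9\delta)L<\infty$.
\end{enumerate}
A site that passes a test is never tested again. So if (a) does not occur, no hole is born in $B(x,L)$. These events depend on the whole process, but they obey a product bound.

\begin{lemma}\label{lem:bad}
If $L$ is large and then $\mu$ is close enough to one, the following holds from every initial state. Any $n$ given sites at mutual distances greater than $10L$ are all bad with probability at most $L^{-4dn}$.
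\end{lemma}
\begin{proof}
For each site $x$ and each of (a)--(c), we construct a nonnegative supermartingale of locally finite variation with three properties. It starts at $1$, it jumps only at rings of edges inside $B(x,3L)$, and its limit is at least $3L^{4d}$ on the event in question. The average of the three then has limit at least $L^{4d}$ when $x$ is bad. The averages belonging to the $n$ sites never jump together, so Lemma \ref{lem:product}, Fatou's lemma and Markov's inequality give the result.

(a) For a site $y$, take the martingale that equals $1$ until the first test of $y$, and equals $\one_{\{\text{the test fails}\}}/(1-\mu)$ afterwards. Average over $y\in B(x,L)$, and take $\mu$ close to one.

(b) By the strong Markov property and \eqref{eq:shape}, the conditional probability of (b) at time $\tau(x)<\infty$ is a constant $q_L=o(L^{-4d})$. Take the martingale that equals $1$ until $\tau(x)$, and equals $\prob(\text{(b)}\mid\F_t)/q_L$ afterwards. During the time window in (b), it is a smooth function of the elapsed time for each value of the finite set reached so far.

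(c) Choose $\theta\in(0,1)$ so small that $e^{\theta\gamma}-1\le\theta':=\theta/(1+10\delta)$. Let $f(y)=e^{-\theta\|y-x\|}$. Given $y$, choose $p\in\R^d$ with $p\cdot(y-x)=\|y-x\|$ and $p\cdot w\le\|w\|$ for all $w$. Then $\sum_i|p_i|\le\gamma$ and $f(y+e)\le f(y)e^{-\theta p\cdot e}$. Summing over the $2d$ unit vectors,
\[
\sum_e\big(f(y+e)-f(y)\big)^+\le f(y)\sum_i\big(e^{\theta|p_i|}-1\big)\le\theta'f(y).
\]
Let $V_*=e^{-\theta L}\,\#(B(x,L+1)\cap\Z^d)$ and
\[
V_t=V_*+\sum_{y\in H_t}\big(f(y)-e^{-\theta L}\big)^+.
\]
Jumps of holes increase $V_t$ at mean rate at most $\theta'\sum_{y\in H_t\cap B(x,L+1)}f(y)\le\theta'V_t$. Births outside $B(x,L)$ do not change $V_t$.

Let $\zeta$ be the first time that a hole is in $B(x,L)$, provided that this hole has jumped in from outside. Otherwise let $\zeta=\infty$. When $\zeta<\infty$ we have $V_\zeta\le2V_*$. Take the process that equals $1$ until $\zeta$, and equals $e^{-\theta'(t-\zeta)}V_t/V_\zeta$ afterwards. Send it to zero at the first birth in $B(x,L)$, and stop it at $\sigma(x)$. This is a supermartingale. On (c) we have $V_{\sigma(x)}\ge1$, so its limit is at least $e^{-\theta'(1+9\delta)L}/(2V_*)$. This grows exponentially in $L$.
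\end{proof}

Let $L_0=L$ and $L_{k+1}=L_k^{3/2}$. Let $E_0$ be the set of bad sites, and let
\[
E_{k+1}=\{x\in E_k:1000L_k<\|x-y\|\le100L_{k+1}\text{ for some }y\in E_k\}.
\]

\begin{lemma}\label{lem:sparse}
The event $\Omega_0=\{E_k\cap B(10L_{k+2})=\emptyset\text{ for all }k\ge0\}$ has probability at least $1/2$.
\end{lemma}
\begin{proof}
Unfold the definition of $E_k$. By induction, each $x\in E_k$ has a witness set of $2^k$ bad sites in $B(x,200L_k)$, at mutual distances greater than $10L$. The number $n_k$ of possible witness sets for $x$ satisfies $n_0=1$ and $n_{k+1}\le CL_{k+1}^dn_k^2$. By Lemma \ref{lem:bad}, $\prob(x\in E_k)\le p_k:=n_kL^{-4d2^k}$. From $p_{k+1}\le CL_k^{3d/2}p_k^2$ we get $p_k\le L_k^{-4d}$. Finally, $\sum_kCL_k^{9d/4-4d}\le1/2$ for large $L$.
\end{proof}

\subsection{Surrounding the holes}
Until the end of the proof of Proposition \ref{prop:enclose} we work on $\Omega_0$, and the argument is deterministic.

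Let $S_k$ be a maximal subset of $E_k\setminus E_{k+1}$ with mutual distances greater than $100L_{k+1}$. Every site of $E_k\setminus E_{k+1}$ is within $1000L_k$ of $S_k$, and
\begin{equation}\label{eq:island}
E_k\cap B(s,100L_{k+1})\subset B(s,1000L_k)\qquad\text{for }s\in S_k.
\end{equation}
Define
\[
G_k=\Z^d\setminus\bigcup_{j<k}\bigcup_{s\in S_j}B(s,KL_j),\qquad G_k'=\Z^d\setminus\bigcup_{j<k}\bigcup_{s\in S_j}B(s,2KL_j).
\]
Let $h_0=1$ and $h_{k+1}=10KL_k$. For large $L$ we have $4h_k\le\delta L_k$.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item Every nearest-neighbour path that starts at $x$ and leaves $B(x,h_k)$ visits $G'_k\cap B(x,h_k)$. In particular, every point of $\R^d$ is within $2h_k$ of $G'_k$.
\item If $\|y-s\|\ge e^{2J/\delta}\|x-s\|>0$, there is a $1$-Lipschitz curve $\Gamma$ from $x$ to $y$ with $\|\Gamma(u)-s\|=\|x-s\|+u/(1+\delta/2)$. We call it a \emph{spiral} around $s$.
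\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is trivial for $k=0$. At level $k+1$, at most one ball $B(s,2KL_k)$ with $s\in S_k$ meets $B(x,h_{k+1})$. Either $x$, or the first site of the path outside $B(x,7KL_k)$, is more than $3KL_k$ away from $s$. Apply the statement at level $k$ from that site, or from $x$ if there is no such $s$.

(2) Take $s=0$. Let $\omega$ be a $1$-Lipschitz curve on the unit sphere that starts at $x/\|x\|$ and stays at $y/\|y\|$ from time $J$ on. The curve $r\mapsto r\,\omega(\frac\delta2\log(r/\|x\|))$, for $\|x\|\le r\le\|y\|$, is $(1+\delta/2)$-Lipschitz. Rescale its parameter.
\end{proof}

Call a site $x$ \emph{$k$-clear} if $B(x,10L_k)$ avoids $E_k\cup H_0$. Set $a_0=1+9\delta$, $b_0=1+\delta$, and
\[
a_{k+1}=a_k\Big(1-\frac{12KL_k}{L_{k+1}}\Big),\qquad b_k'=\frac{b_kL_k}{L_k-4h_k},\qquad b_{k+1}=b_k'\Big(1+\frac{(2JK+1)L_k}{L_{k+1}}\Big).
\]
For large $L$ and all $k$, we have $a_k\ge a:=1+8\delta$ and $b_k\le b'_k\le b:=1+2\delta$. The next lemma says that, at every scale, holes are slow and the aggregate is fast.

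\begin{lemma}\label{lem:scales}
The following statements hold for every $k\ge0$.
\begin{itemize}
\item[$(\mathrm S_k)$] If $x\in G_k$ is $k$-clear and $\sigma(x)<\infty$, then some $y\in G'_k\cap B(x,L_k)$ has $\sigma(y)\le\sigma(x)-a_kL_k$.
\item[$(\mathrm F_k)$] If $x\in G'_k\cap A_t$ is $k$-clear and $\sigma>t+b_kL_k$ on $G_k\cap B(x,3L_k)$, then $G'_k\cap B(x,L_k)\subset A_{t+b_kL_k}$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement $(\mathrm S_0)$ holds because neither (a) nor (c) occurs at $x$. In $(\mathrm F_0)$, no hole is in $B(x,2L)$ up to time $t+b_0L$. So until that time the aggregate follows every ring path in this ball that starts from $x$ after time $\tau(x)\le t$. The claim follows because (b) does not occur. Now assume $(\mathrm S_k)$ and $(\mathrm F_k)$.

\medskip\noindent\emph{Step 1: chains and curves.}
Let $x\in G_k$ with $\sigma(x)<\infty$. Applying $(\mathrm S_k)$ for as long as possible produces a \emph{chain} $x=x^0,x^1,\dots$. Its steps have length at most $L_k$, its terms after the first lie in $G'_k$, and
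\begin{equation}\label{eq:chain}
\sigma(x^i)\le\sigma(x)-a_k\|x^i-x\|.
\end{equation}
Since $\sigma\ge0$ drops by at least $a_kL_k$ at each step, the chain ends, and its last site is not $k$-clear.

Next, let $\Gamma:[0,\lambda]\to\R^d$ be $1$-Lipschitz, with both ends in $G'_k$ and $\Gamma(0)\in A_t$. Suppose that for every $u$, the sites of $B(\Gamma(u),L_k)$ are $k$-clear and
\begin{equation}\label{eq:curvehyp}
\sigma>t+b'_k(u+L_k)\quad\text{on }G_k\cap B(\Gamma(u),4L_k).
\end{equation}
Then
\begin{equation}\label{eq:curve}
\tau(\Gamma(\lambda))\le t+b'_k(\lambda+L_k).
\end{equation}
Indeed, for each $u_i=i(L_k-4h_k)<\lambda$, choose a site of $G'_k$ within $2h_k$ of $\Gamma(u_i)$. Begin with $\Gamma(0)$, and append $\Gamma(\lambda)$. Consecutive sites are within $L_k$ of each other. By $(\mathrm F_k)$ and induction, the $i$th site is in the aggregate at time $t+ib_kL_k=t+b'_ku_i$.

\medskip\noindent\emph{Step 2: one group of bad sites.}
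Let $s\in S_k$ with $B(s,2KL_k)\cap H_0=\emptyset$. Put $r=2000L_k$, and call $B(s,r)$ the \emph{core}. Suppose that
\[
t_0:=\min\{\sigma(w):w\in G_k\cap B(s,r)\}<\infty.
\]
Call $w\in G_k\cap B(s,KL_k)$ \emph{early} if $\sigma(w)<t_0+a(\|w-s\|-r)$. No site of the core is early. We claim that if there is no early site, then
\begin{equation}\label{eq:shell}
\sigma(y)=\infty\quad\text{for all }y\in G'_k\text{ with }KL_k/3\le\|y-s\|\le KL_k/2.
\end{equation}

Follow backwards in time a hole that is in the core at time $t_0$. If its path left $B(s,2r)$, then by Lemma \ref{lem:geometry} (1) it would contain a site of $G_k\cap B(s,2r)$ outside the core. That site would be early. So the hole was born in $B(s,2r)$, next to the aggregate. The set $A_{t_0}$ is connected and contains $0$, and $\|s\|>10L_{k+2}$ on $\Omega_0$. By Lemma \ref{lem:geometry} (1), it contains a site $x\in G'_k$ with $2r\le\|x-s\|\le3r$.

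Let $y$ be as in \eqref{eq:shell}. By the choice of $K$ there is a spiral $\Gamma$ around $s$ from $x$ to $y$. The sites within $L_k$ of it are $k$-clear, by \eqref{eq:island}. Since no site is early, each $w\in G_k\cap B(\Gamma(u),4L_k)$ satisfies
\[
\sigma(w)\ge t_0+a\Big(r-4L_k+\frac u{1+\delta/2}\Big)>t_0+b(u+L_k).
\]
So \eqref{eq:curvehyp} holds with $t=t_0$. Comparing \eqref{eq:curve} with \eqref{eq:curvehyp} at $u=\lambda$ gives $\tau(y)<\sigma(y)$, which proves \eqref{eq:shell}.

\medskip
In the two remaining steps, $x$ is $(k+1)$-clear. The ball $B(x,11L_{k+1})$ contains at most one $s\in S_k$. All sites of $B(x,9L_{k+1})$ outside the core of $s$ are $k$-clear. If there is no such $s$, the references to it below are to be ignored.

\medskip\noindent\emph{Step 3: proof of $(\mathrm S_{k+1})$.}
We construct a sequence of sites that starts at $x$, leaves $B(x,L_{k+1})$, and has steps of length at most $2KL_k$. Each term $y$ after the first will satisfy
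\begin{equation}\label{eq:relay}
y\in G'_k,\qquad\sigma(y)\le\sigma(x)-a_k(\|y-x\|-2KL_k).
\end{equation}
Follow the chain from $x$. If it leaves $B(x,L_{k+1})$ without having entered the core, it is the required sequence.

Otherwise it enters the core, and $\|s-x\|\le2L_{k+1}$. So Step 2 applies, and \eqref{eq:chain} gives $t_0\le\sigma(x)-a_k(\|x-s\|-r)$. As $x\in G_{k+1}$, we have $\|x-s\|>KL_k$. The chain has therefore visited the shell in \eqref{eq:shell}, and so there is an early site $w$. The chain $w,w^1,w^2,\dots$ never enters the core, since by \eqref{eq:chain} it would contain a site there with $\sigma<t_0$. Hence it leaves $B(x,9L_{k+1})$. Moreover,
\begin{align*}
\sigma(w^i)&\le t_0+a_k(\|w-s\|-r)-a_k\|w^i-w\|\\
&\le\sigma(x)-a_k\big(\|x-s\|+\|w^i-w\|-\|w-s\|\big)\\
&\le\sigma(x)-a_k\big(\|w^i-x\|-2KL_k\big).
\end{align*}
So we may follow the first chain to the core, and continue with $w^1,w^2,\dots$.

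Consider the first term of the sequence outside $B(x,L_{k+1}-10KL_k)$, and the last term before it first leaves $B(x,L_{k+1})$. They are at least $6KL_k$ apart. So one of them is outside $B(s,2KL_k)$, and hence in $G'_{k+1}$. By \eqref{eq:relay}, it has $\sigma\le\sigma(x)-a_k(L_{k+1}-12KL_k)=\sigma(x)-a_{k+1}L_{k+1}$.

\medskip\noindent\emph{Step 4: proof of $(\mathrm F_{k+1})$.}
Let $y\in G'_{k+1}\cap B(x,L_{k+1})$. Take the segment from $x$ to $y$, and replace its part inside $B(s,2KL_k)$ by an arc on the boundary of that ball. This gives a curve of length $\lambda\le L_{k+1}+2JKL_k$. The sites within $4L_k$ of the curve lie in $B(x,3L_{k+1})\setminus B(s,KL_k)$. So they are $k$-clear, and those in $G_k$ are in $G_{k+1}$. Since $b'_k(\lambda+L_k)\le b_{k+1}L_{k+1}$, the hypothesis of $(\mathrm F_{k+1})$ implies \eqref{eq:curvehyp}, and \eqref{eq:curve} gives its conclusion.
\end{proof}

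\begin{proof}[Proof of Proposition \ref{prop:enclose}]
Let $G'=\bigcap_kG'_k$. On $\Omega_0$, the sets $G'$ and $G'_k$ agree in $B(9L_{k+2})$. A chain at level $k$ ends within $10L_k$ of $H_0\cup E_k$. Hence \eqref{eq:chain} gives
\begin{equation}\label{eq:sigma}
\sigma(w)\ge a\min\{\dist(w,H_0)-10L_k,\ 7L_{k+2}\}\qquad\text{for }w\in G_k\cap B(2L_{k+2}).
\end{equation}

Choose $R>2N/\delta$ with $H_0\subset B(\delta R/2-N)$, and let $y\in G'$ with $\|y\|\ge e^{2J/\delta}R$. Let $\Gamma:[0,\lambda]\to\R^d$ follow the segment from $0$ to $R\nu$ at unit speed, and then a spiral around $0$ to $y$. Then $\lambda\le(1+\delta/2)\|y\|$. We have $\dist(\Gamma(u),H_0)\ge(1-\delta)u+N$ for all $u$. On the segment this is \eqref{eq:lead}, and on the spiral it follows from $\|\Gamma(u)\|\ge(1-\delta/2)u$.

Let $k(u)$ be the least $k\ge0$ with $u\le L_{k+2}$. Then $20L_{k(u)}\le N+\delta u$, and so
\begin{equation}\label{eq:margin}
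\dist(\Gamma(u),H_0)\ge(1-2\delta)u+20L_{k(u)}.
\end{equation}
Put $u_0=0$ and $u_{i+1}=u_i+(1-\delta)L_{k(u_i)}$, and let $n$ be the first index with $u_n\ge\lambda$. Let $x^0=0\in G'$ and $x^n=y$. For $0<i<n$, choose $x^i\in G'$ within $2h_{k(u_{i-1})}$ of $\Gamma(u_i)$.

We claim that $\tau(x^i)\le(1+4\delta)u_i$ for all $i\le n$. This is clear for $i=0$. Assume it for some $i<n$, and write $k=k(u_i)$. We have $\|x^{i+1}-x^i\|\le(1-\delta)L_k+4h_k\le L_k$. By \eqref{eq:margin} and $\Omega_0$, the site $x^i$ is $k$-clear. By \eqref{eq:sigma} and \eqref{eq:margin}, on $G_k\cap B(x^i,3L_k)$,
\[
\sigma\ge a\big((1-2\delta)u_i+6L_k\big)>(1+4\delta)u_i+bL_k.
\]
So $(\mathrm F_k)$ gives $\tau(x^{i+1})\le(1+4\delta)u_i+bL_k\le(1+4\delta)u_{i+1}$, proving the claim.

Since $L_{k(u)}=o(u)$, it follows that $\tau(y)\le(1+5\delta)\|y\|$ for all but finitely many $y\in G'$. Let $r$ be large. By Lemma \ref{lem:geometry} (1) with $k=k(r)$, every nearest-neighbour path from $B(r)$ to infinity visits a site of $G'$ whose norm is within $h_k+1=o(r)$ of $r$. That site is in $A_{(1+6\delta)r}$. Hence $B(r)\cap\Z^d\subset\bar A_{(1+6\delta)r}$ on $\Omega_0$, and Lemma \ref{lem:sparse} completes the proof.
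\end{proof}

\subsection{Repeating the trial}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:shape} and Borel--Cantelli, almost surely $A_t\subset B((1+\epsilon)t)$ for all large $t$. Every site outside this ball is joined to infinity by a coordinate ray outside the ball. So the same inclusion holds for $\bar A_t$.

For the lower bound, take $\delta$ so small that also $(1+6\delta)(1-\epsilon)<1$. Take $N$ and $\mu_0\ge5/6$ as in Proposition \ref{prop:enclose}, and let $\mu>\mu_0$. Let $\mathcal G$ be the event that
\[
\liminf_{t\to\infty}\frac1t\sup\{r:B(r)\cap\Z^d\subset\bar A_t\}\ge\frac1{1+6\delta}.
\]
It is invariant under shifts of space and time. We show that its probability is bounded below uniformly in the initial state.

Fix $\ell_0\ge\ell_*$ with $2\ell_0^{-30}\le\delta/2$. Any state has an $\ell$-tip with $\ell=\ell_0^{2^j}$ for some $j$. Apply Proposition \ref{prop:recovery} $j$ times in succession. With probability at least $1-\sum_{i\ge1}\ell_0^{-2^{i+1}}\ge1/2$, we reach a state with an $\ell_0$-tip. Translate this tip to the origin, and apply Lemma \ref{lem:needle} with a large $n=n(d,\delta,\ell_0,N)$. With probability at least $p$, one unit of time later the aggregate contains a site $z$ with $z_1\ge n$ and $|z|\le\ell_0^{31}+n$, and every hole $z+y$ satisfies
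\[
y_1\le5\ell_0-n+\frac\delta2\big(|y|+\ell_0^{31}+n\big)\le\frac\delta2|y|-\frac n2.
\]
By Lemma \ref{lem:cube}, for all such $y$ and all $u\ge0$,
\[
\|u\nu-y\|\ge u-\|e_1\|y_1\ge u+\frac{n\|e_1\|}2-\frac\delta2\big(u+\|u\nu-y\|\big).
\]
Thus $\|u\nu-y\|\ge(1-\delta)u+n\|e_1\|/4$. For $n\ge4N/\|e_1\|$, this is \eqref{eq:lead} with $z$ as the origin. By Proposition \ref{prop:enclose}, $\mathcal G$ has probability at least $p/4$ from every state.

By the Markov property, $\prob(\mathcal G\mid\F_t)\ge p/4$ for all $t$. By L\'evy's zero--one law, $\prob(\mathcal G\mid\F_t)\to\one_{\mathcal G}$ almost surely. Hence $\prob(\mathcal G)=1$.
\end{proof}

\end{document}
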